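\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}

\begin{document}

\title{Plane curves of degree at least ten with two simple Galois points}
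\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois points, algebraic curves, automorphism groups, positive characteristic}
\subjclass[2020]{14H37, 14H05, 14H50}

\begin{abstract}
Let $\cC$ be an irreducible plane curve of degree $d$ over an algebraically closed field of characteristic $p\ge0$, with two simple Galois points whose Galois groups are $G_1$ and $G_2$. Korchm\'aros, Lia and Timpanella studied $G=\langle G_1,G_2\rangle$ when each $G_i$ fixes its own Galois point. We determine $G$ without this hypothesis for all $d\ge10$. Exactly three further families of curves appear, and we give their equations. The classification fails for $d=9$. In particular, $d\le9$ whenever $p=0$ or $p>d$. We also find a curve of genus $51$ which satisfies the fixed-point hypothesis but is absent from the earlier list.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be an algebraically closed field of characteristic $p\ge0$, and let $\cX$ be an irreducible non-singular projective curve of genus $\gen$ over $\K$. Let $\varphi:\cX\to\PG(2,\K)$ be birational onto a plane curve $\cC$ of degree $d$. A point of the plane is a \emph{Galois point} for $\cC$ if the projection from it makes $\cX$ a Galois cover of the line. We deal with Galois points which are simple points of $\cC$. The Galois group of such a point is a subgroup of $\Aut(\cX)$ of order $d-1$.

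Galois points were introduced by Yoshihara, and their number is known when $\cC$ is non-singular; see \cite{Yo,Fsmooth}. Fukasawa \cite{Fcrit} characterized the pairs of subgroups $G_1,G_2$ of $\Aut(\cX)$ which belong to two simple Galois points $\varphi(P_1),\varphi(P_2)$ of some plane model. Many singular examples followed; see for instance \cite{FHSR,FH,FW}. Korchm\'aros, Lia and Timpanella \cite[Theorem 1.1]{KLT} then listed the groups $G=\langle G_1,G_2\rangle$ under the hypothesis
\begin{itemize}
\item[(F)] $G_i$ fixes $P_i$ for $i=1,2$.
\end{itemize}
This says that both Galois points are total inflections. It ensures that $G$ acts doubly transitively on the points of $\cX$ over the line $\varphi(P_1)\varphi(P_2)$, and the arguments in \cite{KLT} rest on that action.

Without (F), the group $G$ does not preserve this set of points, and for $\gen\le1$ it is not even known in advance to be finite. Already for $\gen=0$, the determination of all pairs $G_1,G_2$ was posed as a problem in \cite{FW}. For $p=0$ and $\gen\ge2$ one has $(d-1)^2\le84(\gen-1)$, see \cite{Fzero}, but this does not bound $d$.

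Our main result removes (F), in every characteristic and every genus, for all $d\ge10$.

\begin{theorem}\label{main}
Let $\cC$ have degree $d\ge10$ and two distinct simple Galois points $\varphi(P_1)$, $\varphi(P_2)$ with Galois groups $G_1,G_2$. Then $p>0$, and $G=\langle G_1,G_2\rangle$ is finite. In what follows, $q$ is a power of $p$.

If {\rm(F)} holds, then one of the following occurs.
\begin{itemize}
\item[\rm(i)] $G\cong\PSL(2,q)$ or $\SL(2,q)$, and $d=q+1$; or $G\cong\Sz(q)$ and $d=q^2+1$; or $G\cong\PSU(3,q)$, $\SU(3,q)$ or $\Ree(q)$, and $d=q^3+1$. The group $\Ree(3)\cong{\rm P\Gamma L}(2,8)$ is included.
\item[\rm(ii)] $G\cong\AGL(1,q)$, $d=q$ and $\gen=0$.
\item[\rm(iiia)] $G\cong(C_5\times C_5)\rtimes\SL(2,3)$, $p=2$, $d=25$ and $\gen=1$.
\item[\rm(iiib)] $G\cong5^{1+2}\rtimes\SL(2,3)$, $p=2$, $d=25$ and $\gen=51$. Here $5^{1+2}$ is extraspecial of order $125$.
\end{itemize}
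If {\rm(F)} fails, then one of the following occurs, up to a projectivity and the interchange of $P_1$ and $P_2$.
\begin{itemize}
\item[\rm(iv)] $d=q$ is odd, $(q+1)/2=me$ with positive integers $m,e$, and
\[\cX:\ w^m=t^q-t,\qquad\varphi=(t^e:(t-1)^e:w).\]
Both $G_i$ are dihedral of order $q-1$. For $q\equiv1\pmod4$, $G\cong\PGL(2,q)$. For $q\equiv3\pmod4$, $G\cong\PSL(2,q)$ if $e$ is even, and $G\cong\PSL(2,q)\times C_2$ if $e$ is odd.
\item[\rm(v)] $d=q$ is odd, $\K(\cX)=\K(t)$, and
\[\varphi=(t^{(q+1)/2}:(t-1)^q:t^q-t).\]
Here $G_1$ is dihedral, $G_2$ is cyclic, and $G\cong\PGL(2,q)$.
\item[\rm(vi)] $d=2q-1$ and, for some $c\in\K^*$,
\[\cX:\ (u^q-u)(v^q-v)=c,\qquad\varphi=(uv:(u-1)v:1).\]
Both $G_i$ are dihedral of order $2(q-1)$, and $G\cong(\F_q\times\F_q)\rtimes G_1$.
\end{itemize}
\end{theorem}

Section \ref{examples} realizes every case. It also contains a curve with $d=9$ and $p=11$. Hence the bound $d\ge10$ cannot be lowered, and the following immediate consequence of Theorem \ref{main} is sharp as stated.

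\begin{theorem}\label{cor}
If $p=0$ or $p>d$, an irreducible plane curve of degree $d\ge10$ has at most one simple Galois point.
\end{theorem}

\begin{rem}
Case (iiib) is missing from \cite[Theorem 1.1]{KLT}; Subsection \ref{ex51} locates the discrepancy. We therefore include a short proof of the part where (F) holds, following the strategy of \cite{KLT}. All our references to \cite{KLT} are to its arXiv text.
\end{rem}

\begin{rem}
The rational curves in (iv) and (v) are due to Fukasawa and Waki \cite{FW}. Galois projections of space models of the curves in (vi), and in (iv) with $e=1$, were studied in \cite{FASM,Finv}. Our contribution in (iv)--(vi) is that the list is complete. We do not classify the curves with $d\le9$, and we do not claim that the bound in Theorem \ref{cor} is optimal for $p=0$.
\end{rem}

The proof measures the failure of (F) by the number $r=|GP_1|-(d-1)$. We use the residue theorem to bound the genus in terms of $r$. A counting argument shows that $r\ge3$ forces very large point stabilizers, and we deduce that $r\le2$. The values $r=1$ and $r=2$ give the two halves of Theorem \ref{main}.

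\section{Background on function fields and preliminary results}
The following facts are standard; see \cite{HKT}, especially Chapter 11.

\begin{result}\label{basic}
Let $\Gamma$ be a finite subgroup of $\Aut(\cX)$.
\begin{itemize}
\item[\rm(a)] The stabilizer $\Gamma_P$ of a point is the semidirect product of a normal $p$-subgroup $V_P$ (trivial if $p=0$) by a cyclic group of order prime to $p$. The latter acts faithfully on the tangent line at $P$.
\item[\rm(b)] (Hurwitz genus formula)
\[2\gen-2=|\Gamma|(2\gen(\cX/\Gamma)-2)+\sum_{P\in\cX}(|\Gamma_P|-1+\delta_P),\]
where the summands are the different exponents, $\delta_P\ge|V_P|-1$, and $\delta_P=0$ if $V_P$ is trivial.
\item[\rm(c)] If $\gen=1$, the stabilizer of a point in $\Aut(\cX)$ has order dividing $24$ and no element of order $12$. If its order is $24$, then it is $\SL(2,3)$ and $p=2$.
\item[\rm(d)] If $\gen\ge2$, then $\Aut(\cX)$ is finite. Its representation on a rational Tate module of the Jacobian is faithful, of degree $2\gen$, and in characteristic zero. The subspace fixed by $\Gamma$ has dimension $2\gen(\cX/\Gamma)$.
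\item[\rm(e)] If $\K(\cX)$ is generated by functions of degrees $m_1$ and $m_2$, then $\gen\le(m_1-1)(m_2-1)$.
\end{itemize}
\end{result}

In every genus, a group of automorphisms preserving a finite set of at least three points is finite. We identify finite subsets of $\cX$ with reduced divisors, and write $\sim$ for linear equivalence.

A \emph{configuration of order $n\ge3$} on $\cX$ consists of a set $\Omega$ of $n+1$ points, two distinct points $P_1,P_2\in\Omega$, and subgroups $G_1,G_2$ of $\Aut(\cX)$ of order $n$, such that for $i=1,2$
\[\cX/G_i\text{ is rational, and }A_i=\Omega\setminus\{P_i\}\text{ is a }G_i\text{-orbit}.\]
Thus $G_i$ is regular on $A_i$. An element of $G_1$ preserving $A_2$ fixes $P_2\in A_1$, and so is trivial. In particular $G_1\cap G_2=1$. The next lemma is a form of Fukasawa's criterion \cite{Fcrit}.

\begin{lemma}\label{config}
Two simple Galois points of a plane model of degree $n+1\ge4$ give a configuration of order $n$. Every configuration arises in this way.
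\end{lemma}
\begin{proof}
Write $\varphi=(x:y:1)$ with $\varphi(P_1)=(0:1:0)$ and $\varphi(P_2)=(1:0:0)$. Let $D$ be the divisor cut out by the line at infinity. The fixed fields of $G_1,G_2$ are $\K(x),\K(y)$, and the pole divisors of $x,y$ are $D-P_1,D-P_2$. So $D-P_i$ is $e_i$ times a $G_i$-orbit, for some $e_i\ge1$. The coefficients of $P_2,P_1$ in $D$ are $e_1,e_2$, whence $e_1-1\in\{0,e_2\}$ and $e_2-1\in\{0,e_1\}$. Either $e_1=e_2=1$, or $\{e_1,e_2\}=\{1,2\}$. In the latter case $D$ has no third point and $\deg D=3$. Hence $D$ is reduced, and we take $\Omega=D$.

Conversely, take generators $x,y$ of the fixed fields with pole divisors $A_1,A_2$. They generate $\K(\cX)$ because $G_1\cap G_2=1$. The model $(x:y:1)$ has degree $n+1$. The projections from the images of $P_1,P_2$ are $x,y$. They have degree $n$, so these images are simple points.
\end{proof}

For a configuration we use the following notation. The group $G=\langle G_1,G_2\rangle$ has an orbit $\Delta$ containing $\Omega$. Put
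\[N=|\Delta|,\qquad r=N-n,\]
where infinite values are allowed. Then (F) means $r=1$. Let $K$ be the kernel of $G$ on $\Delta$, and let $\bar G=G/K$. Let $S_i$ be the stabilizer of $P_i$ in $G_i$, and put $k_i=|G_iP_i|=n/|S_i|$. The group $S_i$ preserves $\Omega$ and is semiregular on $A_i$. Adding constants to $x$ and $y$, we arrange that
\begin{equation}\label{divx}
\dv x=\sum_{\sigma\in G_1}\sigma P_1-A_1,\qquad \dv y=\sum_{\tau\in G_2}\tau P_2-A_2.
\end{equation}
These divisors determine $\varphi$ up to a projectivity.

\begin{lemma}\label{kernel}
$K$ acts faithfully on $\K x$ by scalars. Hence it is cyclic of order prime to $p$.
\end{lemma}
\begin{proof}
$K$ preserves $\dv x$, and $K\cap G_1=1$.
\end{proof}

The next lemma is a bound of Castelnuovo type.

\begin{lemma}\label{genus}
If $\gen\ge n$, then $r\le n-2$ and $\gen\le\sum_{j\ge0}\max\{n-1-jr,0\}$.
\end{lemma}
\begin{proof}
For $j\ge0$, let $U_j$ be the space of regular differentials vanishing to order at least $j$ on $A_1$. If $\omega\in U_j$ had order $i<j$ at $P_1$, then $y^{i+1}\omega$ would have a simple pole at $P_1$ and no other pole. This contradicts the residue theorem. By symmetry, $U_j$ is also the space defined by $A_2$. It is therefore $G$-invariant, and its elements vanish to order at least $j$ on all of $\Delta$.

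Let $c_j=\dim U_j/U_{j+1}$, so that $\gen=\sum c_j$. The residue theorem for the differentials $x\omega$ gives $c_0\le n-1$. Hence $U_1\ne0$, and $\Delta$ is finite. It suffices to prove that
\begin{equation}\label{drop}
c_j\ge1\quad\text{and}\quad c_{j-1}\ge c_j+r\qquad\text{if $j\ge1$ and $U_j\ne0$}.
\end{equation}
If $U_j=U_{j+1}$, then $xU_j\subseteq U_j$, which is impossible as $x$ is not constant. So $c_j\ge1$. By transitivity, at each point of $\Delta$ some element of $U_j$ has order exactly $j$.

Fix local parameters, and let $\rho:U_{j-1}/U_j\to\K^{\Delta\setminus A_1}$ record the coefficients of order $j-1$. Multiplication by $x$ embeds $U_j/U_{j+1}$ in $\ker\rho$. It remains to show that $\rho$ is onto.

Since $G_1,G_2$ generate $G$, each set $\gamma A_i$ with $\gamma\in G$ is joined to $A_1$ by a chain of such sets, each obtained from the previous one by exchanging one point. So whenever $A_1\subseteq\Sigma\subsetneq\Delta$, one of these sets has exactly one point outside $\Sigma$. Thus $\Delta\setminus A_1$ can be ordered as $R_1,\dots,R_r$ so that, for each $l$, some $G$-conjugate $f_l$ of $x$ or $y$ has a simple pole at $R_l$ and no pole at $R_{l+1},\dots,R_r$. Take $\omega_l\in U_j$ of order $j$ at $R_l$. Then $f_l\omega_l\in U_{j-1}$, and the vectors $\rho(f_l\omega_l)$ form a non-singular triangular matrix. This proves (\ref{drop}).
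\end{proof}

We record two consequences:
\begin{align}
&\gen\le n^2/4&&\text{if $r=2$},\label{g2}\\
&2\gen-2+N\le(n+1)(n+3)/3&&\text{if $r\ge3$ and $\gen\ge n$}.\label{g3}
\end{align}
Indeed, $n-1\le n^2/4$, and the sum in Lemma \ref{genus} is at most $n^2/4$ for $r=2$ and at most $n(n+1)/6$ for $r=3$. Moreover, this sum strictly decreases with $r$ in the range $r\le n-2$.

\section{Background on finite groups}
We use Dickson's classification \cite[Appendix A]{HKT} in the following form.

\begin{result}\label{dickson}
A finite subgroup of $\PGL(2,\K)$ which preserves neither a point nor a pair of points of the line is isomorphic to ${\bf A}_4$, ${\bf S}_4$, ${\bf A}_5$, $\PSL(2,q)$ or $\PGL(2,q)$, with $q$ a power of $p$.
\end{result}

The next result combines Huppert's classification of solvable doubly transitive groups \cite{Hu} with the theorems of Holt \cite{Ho} and O'Nan \cite{ON}. For part (b), see also \cite[Section 3 and Theorem 4.1]{KLT}.

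\begin{result}\label{twotr}
Let $T$ be a finite doubly transitive permutation group of degree $N\ge10$ whose point stabilizer is an extension of a $p$-group by a cyclic group of order prime to $p$. Let $h$ be the order of a two-point stabilizer. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $T$ has an elementary abelian regular normal subgroup, and $h\le4$ or $h<N/4$.
\item[\rm(b)] For a power $q$ of $p$, either $\PSL(2,q)\le T\le\PGL(2,q)$, or $\PSU(3,q)\le T\le\PGU(3,q)$, or $T=\Sz(q)$, or $T=\Ree(q)$. The action is the natural one, of degree $q+1$, $q^3+1$, $q^2+1$, $q^3+1$ respectively.
\end{itemize}
\end{result}

In (a), the bound holds because either $T\le{\rm A\Gamma L}(1,N)$ and $h\le\log_2N$, or $T$ is one of Huppert's exceptions. These have $h\le4$, or $N=81$ and $h\le8$. In (b), field automorphisms do not occur, since they would make the point stabilizer non-abelian modulo its largest normal $p$-subgroup.

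For the following properties, see \cite[Appendix A]{HKT} and \cite{TZ,Lu}.

\begin{result}\label{rankone}
Consider the natural actions in Result \ref{twotr}(b).
\begin{itemize}
\item[\rm(a)] A two-point stabilizer of $\PGU(3,q)$ is cyclic of order $q^2-1$. The non-trivial elements of its subgroup of order $q+1$ fix exactly $q+1$ points, and the elements outside that subgroup fix exactly two. For $q$ odd, every involution of $\PGU(3,q)$ fixes $q+1$ points.
\item[\rm(b)] The two-point stabilizers of $\Sz(q)$ and $\Ree(q)$ have order $q-1$. In $\Sz(q)$, only the identity fixes three points.
\item[\rm(c)] The least degree of a non-trivial complex representation is $q^2-q$ for $\PSU(3,q)$ with $q\ge3$, it is $(q-1)\sqrt{q/2}$ for $\Sz(q)$ with $q\ge8$, and it is $q^2-q+1$ for $\Ree(q)$ with $q\ge27$.
\item[\rm(d)] The prime-to-$p$ parts of the Schur multipliers of $\PSL(2,q)$ and $\PSU(3,q)$ are the centers of $\SL(2,q)$ and $\SU(3,q)$. For $\Sz(q)$ and $\Ree(q)$ they are trivial.
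\end{itemize}
\end{result}

\section{Configurations with $r\le2$}
From here to the end of Section \ref{proof}, we assume $n=d-1\ge9$.

\begin{proposition}\label{r1}
If $r=1$, then one of {\rm(i), (ii), (iiia), (iiib)} holds.
\end{proposition}
\begin{proof}
Here $G$ is finite and doubly transitive on $\Omega$. For $P\in\Omega$, the group $[G_P,K]$ is a $p$-subgroup of $K$, hence trivial. So $K$ commutes with $G_1$ and $G_2$, and is central. An element of $K$ therefore acts by the same scalar $\theta$ on the cotangent lines at all points of $\Omega$. As $\dv x=nP_1-A_1$, it multiplies $x$ by $\theta^n=\theta^{-1}$. Hence $|K|$ divides $d$.

Suppose that $\bar G$ is as in Result \ref{twotr}(b). Then $n$ is a power of $p$, and $G$ is generated by $p$-subgroups. So $\bar G$ is $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or $\Ree(q)$, and $K\le G'\cap Z(G)$. Result \ref{rankone}(d) gives (i).

Otherwise, $\bar G$ has an elementary abelian regular normal subgroup $\bar E$, and $G_1$ permutes the non-trivial characters of $\bar E$ regularly. So $G_1$ has a non-zero fixed vector in every faithful complex representation of $\bar G$. By Result \ref{basic}(d), $\bar\cX=\cX/K$ has genus at most one; compare \cite[Theorem 5.1]{KLT}.

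Let $\bar\cX$ be rational. An abelian subgroup of $\PGL(2,\K)$ of order at least $10$ is either a group of translations, or cyclic of order prime to $p$. In the second case its normalizer induces at most two automorphisms on it. So $\bar E$ is a group of translations, $d=q$ is a power of $p$, and $\bar G$ consists of affine maps. Thus $\bar G\cong\AGL(1,q)$. Since $|K|$ divides $q$, we have $K=1$, which is (ii).

Let $\bar\cX$ be elliptic. By Result \ref{basic}(c), $n=12$ or $24$. If $n=12$, then $G_1$ embeds in $\Aut(C_{13})$ and is cyclic, which is excluded. Hence $p=2$ and $\bar G=(C_5\times C_5)\rtimes\SL(2,3)$. The preimage $E$ of $\bar E$ is a $5$-group, and $G=E\rtimes G_1$. Since $G=\langle G_1,G_2\rangle$ has no non-trivial $5$-quotient, $E=[E,G_1]$. By coprime action, $G_1$ fixes no non-trivial element of $E/E'$, so $K=E'$. As $E/K\cong C_5\times C_5$ and $K$ is central, $|K|\le5$. If $K=1$, we get (iiia). Otherwise $E$ is extraspecial. By Lemma \ref{kernel}, the fixed points of $K$ are then exactly the $25$ points of $\Omega$. So $2\gen-2=100$, and we get (iiib).
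\end{proof}

\begin{proposition}\label{r2}
If $r=2$, then one of {\rm(iv), (v), (vi)} holds.
\end{proposition}
\begin{proof}
Again $G$ is finite. Write $\Delta=\Omega\cup\{P_0\}$. We may assume that $k_1=2$. Put $s=n/2\ge5$. By (\ref{divx}),
\begin{equation}\label{div2}
\dv x=(s+1)(P_0+P_1)-\Delta,\qquad
\dv y=\begin{cases}(s+1)(P_0+P_2)-\Delta&\text{if }k_2=2,\\(n+1)P_2-\Omega&\text{if }k_2=1.\end{cases}
\end{equation}
The group $H=G_{P_0}$ acts on $\Omega$ and contains $S_1$ and $S_2$. Every $S_i$-orbit in $\Omega$ other than $\{P_i\}$ has length divisible by $s$. Hence the length $q$ of $\Theta=HP_1$ is congruent to $1$ modulo $s$, and so $P_2\in\Theta$. Thus $q=s+1$ or $q=2s+1$.

Let $V$ be the Sylow $p$-subgroup of $H$. The subgroup $VS_1$ is normal in $H$, so its orbits in $\Theta$ have equal lengths. The orbit of $P_1$ has length $1$ modulo $s$, while any other would have length $0$ modulo $s$. Therefore $\Theta=VP_1$. It follows that $p>0$, that $q$ is a power of $p$, and that $S_1$ is cyclic of order prime to $p$. Recall from (\ref{g2}) that $\gen\le s^2$.

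\smallskip
\emph{The case $q=s+1$.} Here $k_2=2$, as otherwise $G_2\le H$ and $\Theta=\Omega$. The set $\Omega\setminus\Theta$ is an $H$-orbit of length $s$, which is prime to $p$. So $V$ fixes all $q$ points of $\Theta'=\Delta\setminus\Theta$. The Hurwitz genus formula gives
\[(q-1)^2\ge\gen\ge|V|\,\gen(\cX/V)+(q-1)(|V|-1).\]
Hence $|V|=q$ and $\cX/V$ is rational.

The Sylow $p$-subgroup $V^*$ of $G_{P_1}$ is a conjugate of $V$ other than $V$. A point of $\Delta$ is fixed by only one conjugate of $V$. So $V^*$ fixes $\Theta$ pointwise and is regular on $\Theta'$, and $V$ has no further conjugate. Thus $V$ and $V^*$ normalize each other and meet trivially, so they commute. Choose generators $u$ of the fixed field of $V^*$ and $v$ of the fixed field of $V$ with
\[\dv u=qP_1-\Theta',\qquad\dv v=qP_0-\Theta,\qquad u(P_2)=1.\]
Then $\K(\cX)=\K(u,v)$. The group $V$ acts faithfully on $u$ by translations. Since $u$ has a simple pole at $P_0$, the group $S_1$ multiplies $u$ by all $(q-1)$-th roots of unity. So the translations are those by $\F_q$. After scaling $v$, the same holds for $V^*$ and $v$.

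Now $u^q-u$ has divisor $q\Theta-q\Theta'$, and $v^q-v$ has the opposite divisor. This gives the equation in (vi). By (\ref{div2}), $x=uv$ and $y=(u-1)v$ up to scalars. So $G_1$ consists of the $n$ maps $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$ and $(u,v)\mapsto(\lambda v,\lambda^{-1}u)$ with $\lambda\in\F_q^*$. As $G_2$ is conjugate to $G_1$ under $V$, we obtain $G=(V\times V^*)\rtimes G_1$.

\smallskip
\emph{The case $q=2s+1$.} Now $G$ is doubly transitive on $\Delta$, and a two-point stabilizer of $\bar G$ has order at least $s=(N-2)/2$. By Results \ref{twotr} and \ref{rankone}, $\PSL(2,q)\le\bar G\le\PGL(2,q)$. By Lemma \ref{kernel}, $V\cong\F_q$, and $S_1$ acts on $V$ as the group of non-zero squares. This action is faithful and irreducible.

Dividing $x$ by one of its $V$-conjugates shows that $(s+1)(P_1-P_2)\sim0$. By double transitivity,
\begin{equation}\label{tors}
(s+1)(P_1-P_0)\sim0.
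\end{equation}
The curve $\cX/VS_1$ is rational, since otherwise $2\gen-2\ge qs-1>2s^2$. So the distinct images $\bar P_0,\bar P_1$ of $P_0,P_1$ on $\cX/V$ satisfy $s(\bar P_1-\bar P_0)\sim0$. Together with the push-forward of (\ref{tors}), this gives $\bar P_1\sim\bar P_0$. The fixed field of $V$ is therefore $\K(w)$, where $\dv w=\Omega-qP_0$.

Let $t$ be a non-constant function whose only pole is $P_0$, of least possible order $m$, and with $t(P_1)=0$. By (\ref{tors}), $m\le s+1<q$. So $V$ acts non-trivially on $t$ by translations, and by irreducibility it acts faithfully. Hence $\K(\cX)=\K(t,w)$, and we may assume $t(P_2)=1$. The group $S_1$ acts on $t$ by scalars, and does so faithfully since it is faithful on $V$. So the translations are those by $\F_q$. Consequently $t^q-t=F(w)$, with a polynomial $F$ of degree $m$ and $F(0)=0$.

A generator of $S_1$ multiplies $w$ by a primitive $s$-th root of unity, and $F(w)$ by a constant. So all exponents in $F$ are congruent to $m$ modulo $s$, and $F$ is a monomial if $m\le s$. If $m=s+1$, then $t$ vanishes to order $m$ at $P_1$ by (\ref{tors}), and again $F$ is a monomial. After scaling, $w^m=t^q-t$.

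Thus $\dv t=m(P_1-P_0)$. By minimality, $m$ is the order of the class of $P_1-P_0$, and $s+1=me$ for some integer $e$. By (\ref{div2}), up to scalars, $x=t^e/w$, and $y=(t-1)^e/w$ if $k_2=2$. Observe that
\begin{equation}\label{dihedral}
x^{-m}=t^s-t^{-s}.
\end{equation}
The right side generates the fixed field in $\K(t)$ of the dihedral group of the maps $t\mapsto\lambda t$ and $t\mapsto\mu/t$, where $\lambda$ is a square and $\mu$ a non-square in $\F_q^*$. As $\K(\cX)=\K(t,x)$, restriction to $\K(t)$ identifies $G_1$ with this group.

If $k_2=1$, then $\dv(yw)=q(P_2-P_0)$. Hence $m$ divides $q$, so $m=1$ and $y=(t-1)^q/w$. Then $G_2$ is cyclic of order $q-1$ and $G=\PGL(2,q)$. This is (v).

It remains to identify $G$ when $k_2=2$. The maps
\[(t,w)\mapsto\Big(\frac{\alpha t+\beta}{\gamma t+\delta},\ \frac{w}{(\gamma t+\delta)^{2e}}\Big),\qquad\alpha,\beta,\gamma,\delta\in\F_q,\quad\alpha\delta-\beta\gamma=1,\]
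form a group $L\cong\PSL(2,q)$ of automorphisms. It contains $S_1$, because its diagonal elements fix $x$. Let $Z\cong C_m$ be the Galois group of $\K(\cX)|\K(t)$. Let $\hat G$ be the group of all automorphisms of $\cX$ which induce an element of $\PGL(2,q)$ on $\K(t)$. Then $L\times Z$ has index at most two in $\hat G$, so $L$ is generated by the $p$-elements of $\hat G$.

Since the pencil $|mP_0|$ is $G$-invariant, $G\le\hat G$. As $G$ has $q+1$ subgroups of order $q$, it contains $L$ as a normal subgroup. The groups $G_1,G_2$ are conjugate under $V$, so $G=LG_1$ and $[G:L]\le2$.

If $q\equiv1\pmod4$, the map $t\mapsto\mu/t$ lies outside $\PSL(2,q)$, and $G\cong\PGL(2,q)$. If $q\equiv3\pmod4$, then $G\le L\times Z$, and we may take $\mu=-1$. The element $(t,w)\mapsto(-1/t,w/t^{2e})$ of $L$ multiplies $x$ by $(-1)^e$. Hence $G_1\le L$ exactly when $e$ is even. This is (iv).
\end{proof}

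\section{Auxiliary results on configurations with $r\ge3$}

\begin{lemma}\label{reduce}
If $\cX$ carries a configuration with $r\ge3$, then it carries one of the same order with $r\ge3$ and $k_1=k_2$.
\end{lemma}
\begin{proof}
Let $k_1<k_2$, so that $S_1\ne1$. For $1\ne\sigma\in S_1$, the groups $G_2,\sigma G_2\sigma^{-1}$ and the points $P_2,\sigma P_2$ form a configuration with the same $\Omega$. Both of its orbit lengths equal $k_2$. This suffices if $k_2\ge3$. Otherwise $k_1=1$ and $G_2P_2=\{P_2,P_2'\}$. As $r\ge3$, some $\sigma\in G_1=S_1$ moves $P_2'$. For this $\sigma$, the new orbit $\Delta$ contains the two points $P_2',\sigma P_2'$ outside $\Omega$.
\end{proof}

For the rest of this section, assume $r\ge3$ and $k_1=k_2=k$. Then $k\ge2$. Put $s=n/k$. We need two observations.

First, if $s>1$, the orbit of $P_1$ under $\langle S_1,S_2\rangle$ has length $1$ modulo $s$, so it contains $P_2$. Hence
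\begin{equation}\label{conj}
\text{if $s>1$, then $A_2=\gamma_0A_1$ for some $\gamma_0\in G$.}
\end{equation}
Second, if $k=2$, write $G_iP_i=\{P_i,P_i'\}$. Then $r\ge3$ means that $P_1',P_2'$ are distinct points outside $\Omega$.

Let $M=\bar G$ if $\gen\ge1$, and $M=\PGL(2,\K)$ if $\gen=0$. We regard $G_1,G_2$ as subgroups of $M$; they still meet trivially. Let $a$ be the index of $G_1$ in the stabilizer of the set $A_1$ in $M$.

Consider the bipartite graph on the cosets $\gamma G_1$ and $\gamma G_2$ with $\gamma\in M$, in which $\gamma G_1$ is joined to $\gamma G_2$. Label the vertex $\gamma G_i$ by the set $\gamma A_i$. The $n$ neighbors of $\gamma G_1$ have the labels
\[\gamma\sigma A_2=\gamma A_1-\gamma\sigma P_2+\gamma\sigma P_1,\qquad\sigma\in G_1,\]
and similarly for $\gamma G_2$. Thus each edge at a vertex removes one point from its label and adds another. Each point of the label is removed by exactly one edge. There are $k$ points which can be added, each by exactly $s$ edges.

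Let $L_0$ consist of the $a$ vertices $\gamma G_1$ with label $A_1$. For $j\ge1$, let $L_j$ consist of those neighbors of vertices in $L_{j-1}$ whose label has exactly $j$ points outside $A_1$. Write $|L_j|=ab_j$, and let $af_j$ be the number of edges between $L_j$ and $L_{j+1}$. Then $b_0=1$ and $f_0=n$.

\begin{lemma}\label{growth}
For $j\ge1$,
\begin{equation}\label{rec}
jb_j\ge f_{j-1},\qquad f_j\ge(n-j-js)b_j+f_{j-1}.
\end{equation}
Hence $b_j\ge\binom kjs^j$ whenever $(j-1)(s+1)\le n$. If $k=2$, then also $b_3\ge s^3/3$.
\end{lemma}
\begin{proof}
At a vertex of $L_j$, exactly $j$ edges remove a point outside $A_1$, and at most $js$ edges add a point of $A_1$. An edge to $L_{j-1}$ has both properties, and an edge with neither leads to $L_{j+1}$. Inclusion--exclusion gives (\ref{rec}). If $j(s+1)\le n$, it follows that $f_j\ge f_{j-1}(n-js)/j$, and induction gives the second claim.

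Let $k=2$. A vertex of $L_2$ has the form $\gamma\tau G_1$ with $\gamma A_1=A_1$ and $\tau\in G_2$. One of the two points which can be added to its label is $\gamma\tau P_1'$. This point is not in $A_1$, because $P_1'$ lies outside the $G_2$-invariant set $\Omega\cup\{P_2'\}$. So at most $s$ edges add a point of $A_1$. Therefore $3b_3\ge f_2\ge(s-2)b_2+f_1\ge(s-2)s^2+2s^2=s^3$.
\end{proof}

For $\ell=1,2,3$, write $(z)_\ell=z(z-1)\cdots(z-\ell+1)$ and
\[W_\ell=\sum_jb_j\frac{(n-j)_\ell}{(n)_\ell}.\]
The sum is over all $j$ if $s>1$, and over even $j$ if $s=1$. Let $h_\ell$ be the largest order of the pointwise stabilizer in $M$ of $\ell$ distinct points of $A_1$.

\begin{lemma}\label{count}
Let $\Sigma_\ell$ be the number of pairs $(\gamma,T)$ with $\gamma\in M$ such that $T$ and $\gamma T$ are ordered $\ell$-tuples of distinct points of $A_1$. Then $\Sigma_\ell\ge an(n)_\ell W_\ell$. In particular,
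\[aW_1\le h_1,\qquad aW_2\le(n-1)h_2,\qquad aW_3\le(n-1)(n-2)h_3.\]
\end{lemma}
\begin{proof}
We have $\Sigma_\ell=\sum_{\gamma\in M}(|\gamma A_1\cap A_1|)_\ell$. For even $j$, each vertex of $L_j$ is a coset of $n$ elements $\gamma$ with $|\gamma A_1\cap A_1|=n-j$. For odd $j$ and $s>1$, the same holds after multiplying the coset on the right by $\gamma_0$ from (\ref{conj}). This gives the lower bound. Choosing $T$ and $\gamma T$ first gives $\Sigma_\ell\le(n)_\ell^2h_\ell$.
\end{proof}

Call $(n,k)$ \emph{exceptional} if it is one of $(9,9)$, $(10,10)$, $(10,5)$, $(12,4)$.

\begin{lemma}\label{numbers}
\begin{itemize}
\item[\rm(a)] $W_1>0.59\,n^2$ and $W_2>(n-1)^2/2$. Hence $h_2\ge n/2$ and $h_2\ge5$.
\item[\rm(b)] If $G_1$ is faithful on $G_1P_1$ and $(n,k)$ is not exceptional, then $W_2>2.4\,(n-1)^2$ and $W_3>(n-1)(n-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Insert the bounds of Lemma \ref{growth} for the indicated values of $j$. At the least $n$ and $k$ of each row, this gives the following lower bounds.
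\[
\begin{array}{l|c|c|c|c}
\text{range}&\text{terms used}&W_1&W_2&W_3\\\hline
k=2,\ n\ge10&j\le3&59.1&44&\\
s>1,\ k\ge3,\ n\ge9&j\le3&48&35&\\
s=1,\ n\ge9&j\le4&99&57&31\\\hline
s=1,\ n\ge11&j\le6&&247&127\\
s>1,\ k\ge4,\ n\ge20&j\le4&&892&730\\
s>1,\ k\ge5,\ n\ge16&j\le4&&594&453\\
(n,k)=(14,7)&j\le4&&520&374\\
(n,k)=(12,6)&j\le5&&302&195\\\hline
(n,k)=(12,4)&j\le4&&141&101\\
(n,k)=(10,5)&j\le4&&97&63\\
(n,k)=(10,10)&j\le6&&127&64
\end{array}
\]
For fixed $n$, the quantity $\binom kj(n/k)^j$ is non-decreasing in $k$. In each of the first six rows, the bounds for $W_1/n^2$, $W_2/(n-1)^2$ and $W_3/((n-1)(n-2))$ increase with $n$. So the first three rows prove (a), the claims on $h_2$ following from Lemma \ref{count}.

In (b), $G_1$ is a subgroup of order $n$ of the symmetric group of degree $k$. This excludes $k\le3$ and $(n,k)=(15,5),(16,4)$. Every other non-exceptional pair is covered by the middle five rows.
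\end{proof}

The last step of the next proof is an analysis of short orbits in the manner of Stichtenoth \cite{St}; see also \cite{GK}.

\begin{proposition}\label{doubly}
If $\gen\ge2$, then $G$ is doubly transitive on $\Delta$.
\end{proposition}
\begin{proof}
Let $H=G_{P_1}$, and suppose that $H$ has at least three orbits in $\Delta$. By Lemmas \ref{count} and \ref{numbers}, $|H|\ge W_1>0.59\,n^2$. The Hurwitz genus formula gives
\[2\gen-2\ge-2|H|+\sum_{P\in\Delta}(|H_P|-1)\ge|H|-N.\]
If $\gen\ge n$, this contradicts (\ref{g3}). Hence $\gen\le n-1$.

By Lemma \ref{numbers}, there is an $H$-orbit $O\subseteq\Delta\setminus\{P_1\}$ whose stabilizers have order $h\ge5$. Suppose that $\cX/H$ is not rational, or that $H$ has a short orbit in $\cX$ other than $\{P_1\}$ and $O$. Then the Hurwitz genus formula yields
\begin{equation}\label{third}
|H|\Big(\frac12-\frac1h\Big)\le2\gen-1\le2n-3.
\end{equation}
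So $|H|\le10(2n-3)/3$. By the bounds for $W_1$, this leaves only $(n,k)=(9,3)$ and $48\le|H|\le50$. As $s=3$ divides $|H|$, we get $|H|=48$. Then $h\ge6$, which violates (\ref{third}).

Thus $\cX/H$ is rational, and $\{P_1\}$ and $O$ are the only short $H$-orbits. So $\Delta$ contains $\nu\ge1$ regular $H$-orbits. In particular $K=1$, and
\[N=1+|O|(1+\nu h).\]
Let $\delta$ and $\delta_0$ be the numbers $\delta_P$ for $H$ at $P_1$ and at the points of $O$. Then
\begin{equation}\label{hurH}
2\gen-2=\delta-1+|O|(\delta_0-1).
\end{equation}

Assume $\delta_0>0$. Let $V$ be the Sylow $p$-subgroup of $H$, and let $c=[H:V]$. The tame cyclic cover $\cX/V\to\cX/H$ is unramified outside two points, so it is totally ramified at both. Hence a point of $O$ is fixed by a cyclic subgroup of order $c$. By transitivity of the different, $h-1+\delta_0\equiv-1\pmod c$. So $c$ divides $\delta_0$, and (\ref{hurH}) gives
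\[|V|+|O|(c-1)\le2\gen\le2(n-1).\]
Since $|H|>2(n-1)$, we have $c\ge2$. Therefore
\[|O|^2h=|V|\,|O|\,c\le2|V|\cdot|O|(c-1)\le2(n-1)^2.\]
At most $n|O|$ ordered pairs in $A_1$ have a non-trivial stabilizer, and each such stabilizer has order $h$. Thus $\Sigma_2\le n^2|O|^2h+n^2(n-1)^2\le3n^2(n-1)^2$. Lemma \ref{count} now gives $W_2\le3(n-1)$, contrary to Lemma \ref{numbers}(a).

Hence $\delta_0=0$, and $\delta-1=2\gen-2+|O|$. The Hurwitz genus formula for $G$ reads
\[2\gen-2=N(\delta-1)-|G|+R,\]
where $R$ is the contribution of the short $G$-orbits other than $\Delta$. It follows that $R<|G|$. Every short orbit contributes at least $|G|/2$, and a wildly ramified one at least $|G|$. So $R=|G|(1-1/e)$ for an integer $e\ge1$. Then
\[\mu=e(2\gen-2)/N=e(\delta-1)-|H|\]
is a positive integer. Substituting the value of $\delta-1$ gives $\mu=\mu N+|O|(e-h)$, that is, $\mu(1+\nu h)=h-e$. This is impossible for $\nu\ge1$.
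\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
By Lemma \ref{config} and Propositions \ref{r1} and \ref{r2}, it suffices to exclude configurations with $n\ge9$ and $r\ge3$. By Lemma \ref{reduce}, we may assume $k_1=k_2$, and we keep the notation of the previous section. The case $\gen=1$ is impossible, since there $h_1\le24<W_1$.

\subsection{$\cX$ is rational}\label{rational}
Here $M=\PGL(2,\K)$ and $h_3=1$.

Let $k=2$. Then $S_i$ is cyclic of order $s\ge5$ prime to $p$, with fixed points $P_i,P_i'$. These four points are distinct. The group $\langle S_1,S_2\rangle$ preserves $\Omega$, so it is finite, and it preserves no point and no pair. By Result \ref{dickson}, it is ${\bf A}_5$, $\PSL(2,q)$ or $\PGL(2,q)$. In these groups, every element of order prime to $p$ is conjugate to its inverse. An element inverting $S_1$ takes $P_1$ to $P_1'\notin\Omega$, a contradiction.

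So $k\ge3$, and $G_1$ is faithful on $G_1P_1$. We have $aW_3\le(n-1)(n-2)$. By Lemma \ref{numbers} and its table, $(n,k)$ is exceptional and $a=1$. If $n=9$, then in a suitable coordinate $G_1$ consists of maps $t\mapsto\zeta t$, or of translations. Its orbit $A_1$ is then preserved by an involution $t\mapsto c/t$ or $t\mapsto c-t$, contrary to $a=1$.

For the three remaining pairs we improve the bound on $b_2$. Now $L_0=\{G_1\}$ and $L_1=\{\sigma G_2:\sigma\in G_1\}$. The edges from $L_1$ to $L_2$ join $\sigma G_2$ to $\sigma\tau G_1$ with $\tau\in G_2\setminus S_2$. So $f_1=n(n-s)$. Call such a $\tau$ \emph{closing} if $\tau G_1$ has a second neighbor $\sigma G_2$ in $L_1$, where $1\ne\sigma\in G_1$. We claim that at most $s+3$ elements are closing.

Let $\tau$ be closing. The label of $\tau G_1$ is $A_1-P_2-\tau P_1+P_1+\tau P_2$. The edge to $G_2$ removes $\tau P_2$, so the edge to $\sigma G_2$ removes $P_1$. Comparing labels gives $\sigma P_1=\tau P_2$ and $\sigma P_2=\tau P_1$. Thus $\iota=\tau^{-1}\sigma$ interchanges $P_1$ and $P_2$, and so is an involution. With $B=A_1\cap A_2$, we have
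\[\iota B=B-R_\iota+R_\iota',\qquad\text{where }R_\iota=\tau^{-1}P_1\in B,\quad R_\iota'=\tau^{-1}P_2\notin\Omega.\]
Since $\iota$ preserves $B\cap\iota B$, it interchanges $R_\iota$ and $R_\iota'$. Let $I$ be the set of these involutions. Distinct closing elements give distinct points $R_\iota$, hence distinct involutions. Any given point equals $R_\iota'$ for at most $s$ of them.

Suppose $|I|>s+3$. Choose $\alpha,\beta\in I$ with $R_\alpha'\ne R_\beta'$. Then $R_\alpha'\notin\beta B$, so $Q=\beta R_\alpha'\notin B$. Hence $\iota Q\in B$ only if $Q=R_\iota'$, which holds for at most $s$ elements $\iota\in I$. On the other hand, $\iota\beta\alpha$ interchanges $P_1$ and $P_2$, so it is an involution, and
\[\iota Q=\iota\beta\alpha R_\alpha=\alpha\beta\iota R_\alpha.\]
The points $\iota R_\alpha$ with $\iota\ne\alpha$ lie in $B$. They are distinct, since an element of $M$ is determined by the images of three points. The map $\alpha\beta$ takes all but at most two points of $B$ into $B$. So $\iota Q\in B$ for at least $|I|-3>s$ elements $\iota$. This contradiction proves the claim.

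Consequently, at least $n(n-2s-3)$ vertices of $L_2$ have just one neighbor in $L_1$, and no vertex of $L_2$ has more than two. Hence $b_2\ge n(2n-3s-3)/2$. With $b_1=n$ and (\ref{rec}), we obtain the following lower bounds.
\[
\begin{array}{c|ccc|c|c}
(n,k)&b_2&b_3&b_4&W_3&(n-1)(n-2)\\\hline
(10,10)&70&170&297&83&72\\
(10,5)&55&100&100&79&72\\
(12,4)&72&132&99&124&110
\end{array}
\]
Each row contradicts Lemma \ref{count}.

\subsection{$\gen\ge2$ and $\bar G$ is not unitary}
By Proposition \ref{doubly}, Result \ref{twotr} applies to $\bar G$, whose two-point stabilizers have order $h_2$. We first note that
\begin{equation}\label{dich}
\text{either $N\le2n$, or $K=1$ and $\gen\le n-1$.}
\end{equation}
For $\gen\ge n$, this follows from Lemma \ref{genus}. For $\gen\le n-1$ and $K\ne1$, the Hurwitz genus formula for $K$ gives $N\le2\gen+2\le2n$. The permutation representation with its trivial summand removed, or Result \ref{basic}(d), now shows that
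\begin{equation}\label{rep}
\text{$\bar G$ has a faithful complex representation of degree at most $2n-1<4h_2$.}
\end{equation}

If $\bar G$ has a regular normal subgroup, it permutes the non-trivial characters of that subgroup transitively. Then (\ref{rep}) gives $N\le4h_2$. Since $h_2\ge5$, this contradicts Result \ref{twotr}(a).

If $\PSL(2,q)\le\bar G\le\PGL(2,q)$, identify $\Delta$ with $\PG(1,q)\subseteq\PG(1,\K)$. The images of $G_1,G_2$ then form a configuration on the line with the same $n$, $k$ and $r$. This was excluded in Subsection \ref{rational}.

If $\bar G=\Ree(q)$, then $q-1=h_2\ge5$, so $q\ge27$. Now (\ref{rep}) contradicts Result \ref{rankone}(c).

If $\bar G=\Sz(q)$, the same comparison gives $q=8$. Hence $W_2\le7(n-1)$. If $k\ge3$, then $G_1$ is faithful on $G_1P_1$, and this inequality contradicts Lemma \ref{numbers}(b), or the table there in the exceptional cases. If $k=2$, then $s$ divides $h_2=7$, so $n=14$. Lemma \ref{growth} then gives $W_2>117>7\cdot13$, again a contradiction.

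\subsection{$\gen\ge2$ and $\bar G$ is unitary}
Let $\PSU(3,q)\le\bar G\le\PGU(3,q)$, where $q\ge3$. By (\ref{rep}) and Result \ref{rankone}(c),
\begin{equation}\label{qn}
q(q-1)\le2(n-1).
\end{equation}
Hence $h_2\le q^2-1\le2.4\,(n-1)$; for $q\le4$ this uses $n\ge9$. So $W_2\le2.4\,(n-1)^2$.

For every divisor $E$ we have $\sum_{\sigma\in G_i}\sigma E\sim(\deg E)A_i$, since $\cX/G_i$ is rational. If the class of $E$ is $G$-invariant, it follows that $(\deg E)(P_1-P_2)\sim0$. Thus the class of $P_1-P_2$ has finite order $m>1$, and
\begin{equation}\label{mdiv}
m\mid N,\qquad m\mid2\gen-2.
\end{equation}
By double transitivity, $mP\sim mP'$ for all $P,P'\in\Delta$. So the class of $mE$ is $G$-invariant whenever $E$ is supported on $\Delta$.

We claim that \emph{if $s>1$, no non-trivial subgroup $Y$ of $G_1$ or $G_2$ fixes three points $P,P',P''$ of $\Delta$}. Let, say, $Y\le G_1$ fix them. The elements of $Y$ multiply a function with divisor $m(P-P')$ by scalars, and evaluation at $P''$ shows that they fix it. Hence $|Y|$ divides $m$. Also $A_1\sim\sum_{\sigma\in G_1}\sigma P=|Y|E$ with $E$ supported on $\Delta$. So the class of $(m/|Y|)A_1$ is $G$-invariant. By (\ref{conj}), $(m/|Y|)(P_1-P_2)\sim0$, whence $Y=1$. This proves the claim.

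If $k=2$, then $S_1$ lies in a two-point stabilizer. By the claim and Result \ref{rankone}(a), $s$ is prime to $q+1$, so it divides $q-1$. Then (\ref{qn}) gives $q<4$, and so $s\le2$, which is false. Hence $k\ge3$, and $G_i$ is faithful on $G_iP_i$; this follows from the claim if $s>1$ and is trivial if $s=1$. By Lemma \ref{numbers}(b), $(n,k)$ is exceptional.

Let $n=9$. Then $q\le4$, and $q=3$ because $9\nmid|\PGU(3,4)|$. The group $G_1$ has index $3$ in a Sylow $3$-subgroup $V$ of $\bar G$. This $V$ is extraspecial of order $27$ and fixes a point $R\notin A_1$. In particular $Z(V)\le G_1$. The involution fixing $R$ and $P_2$ inverts $V/Z(V)$. So it normalizes $G_1$ and preserves $A_1=G_1P_2$. Thus $a\ge2$, and Lemma \ref{count} gives $2\cdot57\le8\cdot8$, a contradiction.

If $n=10$, then $q\le4$, and $q=4$ because $5\nmid|\PGU(3,3)|$. If $n=12$, then $s=3$ and $q\le5$. The claim, applied to an involution of $G_1$, shows that $q$ is even. So $q=4$ in both cases, and $N=65$. By (\ref{dich}) and Result \ref{rankone}(c), $G=\PSU(3,4)$ and $6\le\gen\le11$. By (\ref{mdiv}), $m=5$.

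The curve $\cX$ has no non-constant function of degree at most $3$. Indeed, by Result \ref{basic}(e), the rational subfield generated by such a function would be unique. Then the simple group $G$ would embed in $\PGL(2,\K)$, contrary to Result \ref{dickson}. We finish by producing such a function.

If $n=12$, then $G_i\cong{\bf A}_4$. Its normal $2$-subgroup fixes exactly one point $R_i$ of $\Delta$, so $G_i$ fixes $R_i$ and $A_i\sim12R_i$. Hence $P_2-P_1\sim12(R_1-R_2)\sim2(R_1-R_2)$. The divisors $2R_1+P_1$ and $2R_2+P_2$ are therefore equivalent, and they are distinct since $P_1\ne P_2$. This gives a function of degree at most $3$.

If $n=10$, we show that the class of $A_1$ is $G$-invariant. This is clear if $G_1$ fixes some $R\in\Delta$, as then $A_1\sim10R$. Suppose that it fixes no point of $\Delta$. Its subgroup of order $5$ fixes $0$ or $5$ points of $\Delta$, by Result \ref{rankone}(a). In the second case $G_1$ would fix one of the five. So all $G_1$-orbits in $\Delta$ have length $5$ or $10$, and $2\Delta\sim13A_1$. The classes of $13A_1$ and $5A_1$ are thus $G$-invariant, and so is that of $A_1$.

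Now take $1\ne\tau\in G_2$. The equivalent divisors $A_1$ and $\tau A_1$ are distinct and share at least $n-2$ points. This gives a function of degree at most $2$, and the proof of Theorem \ref{main} is complete.\qed

\section{Examples for Theorem \ref{main}}\label{examples}
By Lemma \ref{config}, it is enough to exhibit configurations.

\subsection{Cases (i) and (ii)}
For $\PSL(2,q)$, take $\Omega=\PG(1,q)$ on the line, with two Sylow $p$-subgroups. For $\AGL(1,q)$, take $\Omega=\F_q$, with two point stabilizers. The other groups in (i) occur on the Hermitian, Suzuki, Ree and Giulietti--Korchm\'aros curves; see \cite{FHSR,FH} and \cite[Section 8]{KLT}.

\subsection{Cases (iiia) and (iiib)}\label{ex51}
Let $p=2$, and let $\cE$ be the supersingular elliptic curve with origin $P_1$. Let $\Omega=\cE[5]$ and $P_2\in\Omega\setminus\{P_1\}$. The stabilizer of $P_1$ in $\Aut(\cE)$ is $\SL(2,3)$. For each of its non-trivial elements $\alpha$, the isogeny $1-\alpha$ has degree at most $4$. So this stabilizer is regular on $\Omega\setminus\{P_1\}$. Together with its conjugate fixing $P_2$, it gives (iiia), as in \cite{KLT}.

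The two fixed fields are generated by functions $x_0,y_0$ with divisors $25P_1-\Omega$ and $25P_2-\Omega$. As $5(P_2-P_1)\sim0$, we have $y_0=x_0f^5$ for some $f\in\K(\cE)$. Define
\[\K(\cX)=\K(\cE)(x),\qquad x^5=x_0,\qquad y=xf.\]
The cover $\cX\to\cE$ is totally ramified over $\Omega$ and unramified elsewhere, so $\gen=51$. Identify $\Omega$ with its preimage. The extension $\K(\cX)|\K(x)$ arises from $\K(\cE)|\K(x_0)$ by a base change of coprime degree. It is therefore Galois with group $\SL(2,3)$. Since $y^5=y_0$, the same holds for $\K(\cX)|\K(y)$. On $\cX$, the divisors of $x,y$ are $25P_1-\Omega$ and $25P_2-\Omega$. We obtain a configuration of order $24$ satisfying (F). By its genus, it is of type (iiib).

This case is discarded at the end of \cite[Subsection 7.4]{KLT}. The Hurwitz count there gives each of the four subgroups of order $3$ of $G_1$ twelve fixed points besides $P_1$. Each has only ten, namely the points over its two further fixed points on $\cE$. With this value the count reads $100=-48+68+4\cdot20$, and no contradiction arises.

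\subsection{Cases (iv) and (v)}
On $w^m=t^q-t$, let $\Omega$ consist of the $q$ zeros of $w$, and let $P_1,P_2$ be those with $t=0,1$. The function $x=t^e/w$ has pole divisor $\Omega-P_1$. By (\ref{dihedral}) and base change, $\K(\cX)|\K(x)$ is Galois. The substitution $t\mapsto t-1$ gives the same for $y=(t-1)^e/w$ and $P_2$. This is (iv). For (v), take $m=1$ and
\[y=\frac{(t-1)^q}{t^q-t}=\frac1{1-(t-1)^{1-q}}.\]
This function has pole divisor $\Omega-P_2$ and generates the fixed field of a cyclic group of order $q-1$.

\subsection{Case (vi)}
On the Artin--Schreier--Mumford curve $(u^q-u)(v^q-v)=c$, each of $u,v$ has $q$ simple poles. Let $P_0,P_1,P_2$ be the unique zeros of $v,u,u-1$, each of order $q$. Let $\Omega$ consist of the poles of $u$ and $v$ other than $P_0$. Then $uv$ has pole divisor $\Omega-P_1$, of degree $2(q-1)$. It is invariant under the dihedral group of that order described in the proof of Proposition \ref{r2}, and so generates its fixed field. The substitution $u\mapsto u-1$ gives the second Galois point.

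\subsection{A curve of degree nine}
Let $p=11$. The maps $t\mapsto-t$ and $t\mapsto(1+t)/(1-t)$ generate a dihedral group $G_1$ of order $8$. Its orbits on $\PG(1,11)$ are $\{0,1,-1,\infty\}$ and $A_1=\{2,3,\dots,9\}$. Its conjugate $G_2$ under $t\mapsto t+1$ has the orbit $A_2=\{3,4,\dots,10\}$. With $\Omega=\{2,\dots,10\}$, $P_1=10$ and $P_2=2$, this is a configuration of order $8$ with $r=4$.

It yields a rational plane curve of degree $9<p$ with two simple Galois points. Hence neither Theorem \ref{main} nor Theorem \ref{cor} extends to $d=9$.

\end{document}
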